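\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\def\Z{{\bf Z}}
\def\R{{\bf R}}
\def\K{{\bf K}}
\def\Ac{{\mathcal A}}
\def\ov{\overline}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\bf Canonical bases of wedge products of classical types and an inversion formula for affine Kazhdan-Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Uglov's inversion formula for higher-level Fock spaces inverts a matrix of parabolic Kazhdan-Lusztig polynomials of type $A^{(1)}$ by another such matrix. We extend it to the affine Weyl groups of all classical types, at all levels and with unequal parameters. Conjugation of partitions is replaced by complementation in a periodic skew shape. This changes the rank, and it changes the parameters by an explicit rule which can interchange the types $B,$ $C$ and $D.$ In particular, the inverse Kazhdan-Lusztig polynomials of any classical affine Weyl group are parabolic Kazhdan-Lusztig polynomials of a larger group of the same type.
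\end{abstract}

\section{Introduction}

For a finite Coxeter group, the matrix of Kazhdan-Lusztig polynomials is inverted, up to signs, by the same matrix read backwards \cite{KL}. This formula involves the longest element, and so do its parabolic and quasi-parabolic versions \cite{Do,SW}. An affine Weyl group has no longest element, and its inverse polynomials are a priori a new family (see \cite{KT,Gr} for the parabolic ones).

Two kinds of results nevertheless express them through direct polynomials. The first, due to Andersen \cite{An} and Soergel \cite{So}, holds in every type, but only for equal parameters and for the quotient by the finite Weyl group. The second belongs to type $A.$ Leclerc and Thibon \cite{LT} showed that the transition matrices of the two canonical bases of the level $1$ Fock space become mutually inverse after transposition, conjugation of partitions and the substitution $q\mapsto q^{-1}.$ Uglov \cite[Theorem 5.15]{U} proved this at all levels, which amounts to allowing arbitrary parabolic subgroups. His matrices have since been identified with graded decomposition matrices of cyclotomic Cherednik algebras, and his formula reflects the Ringel and Koszul dualities for these algebras \cite{RSVV,SVV,We}.

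Outside type $A,$ wedge spaces of level $1$ are studied in \cite{LRS,Bu}, and level-rank dualities of affine Lie algebras in \cite{HHLQ}. The nearest analogues of the inversion formula are the equalities between tilting multiplicities and decomposition numbers given by skew Howe duality, for classical groups in positive characteristic \cite{AR} and for the quantum pair $(\mathfrak{sp}_{2n},\mathfrak{sl}_2)$ \cite{BT}. These are ungraded statements of level $1.$ We know of no earlier version for higher levels or unequal parameters.

In this article we prove the inversion formula for all classical types. We treat the affine Hecke algebra of type $C$ with three independent parameters and any two finite standard parabolic subgroups. The types $B^{(1)}$ and $D^{(1)},$ extended by diagram automorphisms, are specializations, and the same argument covers the type $A^{(1)}$ and the finite classical types. Wedges are indexed by periodic symmetric $0$--$1$ matrices, and the formula relates the matrices supported in a skew shape to their complements in that shape. The two sides have different ranks and, unlike in type $A,$ they may have different parameters. Uglov's theorem is the special case described in Example \ref{ex:A}. The exceptional types are not covered, and we do not construct an equivalence of categories behind the formula.

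As in \cite{LT} and \cite[Proposition 5.13]{U}, we compare the bar-involution with its transpose by commuting both with enough operators. In those papers the supply of operators rests on the Heisenberg algebra. Here we let the number of rows of the matrices vary instead, and show that a full row can be removed. This step is an analogue of the runner removal theorem of Fayers \cite{Fa}. Our operators are the merges and splits of quantum skew Howe duality \cite{CKM} and their counterparts for coideal subalgebras \cite{BW,ES,FLW}. The use of symmetric periodic matrices also comes from that theory. In finite type, an exchange of the types $C$ and $D$ similar to ours occurs in the rectangular symmetry of Slodowy slices \cite{Li}.

The article is organized as follows. In Section 2 we define the wedge products and their canonical bases, and relate them to Kazhdan-Lusztig polynomials. In Section 3 we construct operators commuting with the bar-involution. Section 4 contains the inversion formula, Theorem \ref{t:MAIN}, with two corollaries. Section 5 is devoted to examples.

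\section{Canonical bases of wedge products}

\subsection{Weyl groups and Hecke algebras}

Let $\Gamma$ be a discrete group of isometries of $\R.$ It is trivial, or it is generated by one reflection, by one translation, or by two reflections. The fixed point $z$ of a reflection $\sigma_z\in\Gamma$ is called {\em a centre}. {\em A chain} is a $\Gamma$-stable subset of $\R$ with finitely many orbits. Maps between chains are always $\Gamma$-equivariant, and ``increasing'' means weakly increasing.

Let $X$ be a chain with $r$ orbits which contains no centre. Two points $x<x'$ of $X$ which do not differ by a translation from $\Gamma$ define an involution of $X,$ exchanging $\gamma x$ and $\gamma x'$ for all $\gamma\in\Gamma.$ These involutions are the reflections of a Coxeter group $W,$ whose simple reflections come from neighbouring points. In the four cases $W$ is of type $A_{r-1},$ $B_r,$ $A_{r-1}^{(1)},$ $C_r^{(1)}$ respectively \cite[Chapter 8]{BB}. If a centre $z$ lies between two neighbours, they are exchanged by $\sigma_z,$ and we denote the simple reflection by $s_z.$ The other simple reflections are called {\em ordinary}.

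Let $\Ac=\oplus_{t\in\R}\Z q^t,$ let $\K$ be its field of fractions, and let $\Ac^{\pm}$ be the span of the $q^t$ with $\pm t>0.$ For each orbit of centres choose a parameter
$$Q_z=\pm q^{L_z},\qquad L_z\in\R.$$
Put $q_s=q$ for ordinary $s,$ and $q_{s_z}=Q_z.$ The Hecke algebra $H$ of $W$ over $\K$ has the basis $T_w$ and the quadratic relations $(T_s-q_s^{-1})(T_s+q_s)=0.$ Its bar-involution is given by $\ov{q^t}=q^{-t},$ $\ov{T_s}=T_s^{-1}.$ It fixes $T_s-q_s^{-1}$ and
$$C_s:=T_s+q_s.$$

\begin{remark}\label{r:BD}
Let $W$ be of type $C_r^{(1)}.$ If $Q_z=1$ on one orbit (resp. on both orbits) of centres, then $H$ is the Hecke algebra of type $B_r^{(1)}$ (resp. $D_r^{(1)}$) extended by diagram automorphisms, and its Kazhdan-Lusztig polynomials are those of that type \cite{Bo}. So every positive weight function on a classical affine Weyl group occurs, up to a scalar. The sign of $Q_z$ can be changed by the substitution $T_{s_z}\mapsto -T_{s_z}.$
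\end{remark}

\subsection{Wedge product}

Fix a chain $I$ of {\em rows} and a non-empty chain $J$ of {\em columns}. A row is {\em central} if it is a centre. Fix also a $\Gamma$-stable set, possibly empty, of centres lying in $I\cap J,$ and call them {\em marked}. Define two characters of $H$ by
$$\chi^+(T_s)=q_s^{-1},\qquad
\chi^-(T_s)=\begin{cases}q_s^{-1}&\text{if $s=s_z$ with $z$ marked,}\\ -q_s&\text{otherwise.}\end{cases}$$

{\em A word} is a map $\eta:X\to J,$ and $W$ acts on words by $w\eta=\eta\circ w^{-1}.$ The increasing maps $X\to\R$ form a closed fundamental chamber for $W.$ Hence each orbit of words contains a unique increasing word $b,$ whose stabilizer $W_b$ is a finite standard parabolic subgroup. Let $H_b\subset H$ be its Hecke algebra, and put
$$V=\bigoplus_b H\otimes_{H_b}\chi^-.$$
This module has the basis $[\eta]=T_w\otimes 1,$ where $w$ is the shortest element with $wb=\eta.$ We transfer the length $l(w)$ and the Bruhat order to words. If a reflection $t$ exchanges $x<x',$ then $t\eta<\eta$ if and only if $\eta(x)>\eta(x').$ For a simple reflection $s$ exchanging $x<x'$ we have
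\begin{equation}\label{e:T}
T_s[\eta]=\begin{cases}[s\eta]&\text{if }\eta(x)<\eta(x'),\\
\chi^-(T_s)\,[\eta]&\text{if }\eta(x)=\eta(x'),\\
[s\eta]+(q_s^{-1}-q_s)[\eta]&\text{if }\eta(x)>\eta(x').\end{cases}
\end{equation}

For an increasing map $a:X\to I$ with stabilizer $W_a,$ let
$$\Lambda(a)=\chi^+\otimes_{H_a}V=\bigoplus_b\Lambda(a,b),\qquad
\Lambda(a,b)=\chi^+\otimes_{H_a}H\otimes_{H_b}\chi^-.$$
These spaces inherit a bar-involution from $H.$ The pair $(X,a)$ is determined, up to a unique isomorphism of ordered $\Gamma$-sets, by the sizes of the fibres of $a.$ {\em The wedge product} $\Lambda$ is the direct sum of the $\Lambda(a)$ over all such pairs, for all $r\geq0.$

Marks are needed for the types $B^{(1)}$ and $D^{(1)}.$ When $Q_z=1$ and $s_z\in W_a\cap W_b,$ marking $z$ or leaving it unmarked selects the invariant or the anti-invariant part for the corresponding diagram automorphism.

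\begin{definition}
Elements of $I\times J$ are called {\em cells}. {\em A configuration} is a $\Gamma$-stable set $A$ of cells which has finitely many orbits and contains no cell $(z,z)$ with $z$ an unmarked centre. We put $A_i=\{j\mid (i,j)\in A\}.$ Whenever cells are listed or counted, a cell $(z,z)$ with $z$ a centre is taken twice.
\end{definition}

Listing the cells of $A$ in lexicographic order gives an ordered $\Gamma$-set $X$ as above, together with the two projections $a:X\to I$ and $\eta_A:X\to J.$ Put
$$u_A=1\otimes[\eta_A]\in\Lambda(a).$$
By (\ref{e:T}), a simple reflection $s\in W_a$ gives the ordering rules
\begin{equation}\label{e:ORD}
\begin{aligned}
1\otimes[s\eta]&=q_s^{-1}\otimes[\eta]&&\text{if }\eta(x)<\eta(x'),\\
1\otimes[\eta]&=0&&\text{if $\eta(x)=\eta(x')$ and $\chi^-(T_s)\neq\chi^+(T_s).$}
\end{aligned}
\end{equation}
As an $H_a$-module, $V$ is a direct sum over the words $\eta$ which increase on the fibres of $a,$ each summand being induced from the character $\chi^-$ of the stabilizer of $\eta$ in $W_a.$ A summand contributes one dimension to $\Lambda(a)$ if $\chi^+=\chi^-$ on this stabilizer, and nothing otherwise. Therefore the $u_A$ form a basis of $\Lambda.$

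The pair $(a,b)$ with $u_A\in\Lambda(a,b)$ is called {\em the type} of $A.$ Knowing the type is equivalent to knowing the number of cells in each row and in each column and, when $\Gamma$ is generated by a translation, the sum of $j-i$ over $(i,j)\in A/\Gamma.$ These numbers are additive under disjoint union, and so is
$$\|A\|:=\sum_{(i,j)\in A/\Gamma}(i-j)^2.$$

Suppose that $a'$ is an increasing map from $X$ to some chain, and that $W_{a'}\subset W_a.$ The natural surjection $\Lambda(a')\to\Lambda(a)$ is called {\em a merge}. {\em The split} $\Lambda(a)\to\Lambda(a')$ is the map $1\otimes v\mapsto 1\otimes Sv,$ where
\begin{equation}\label{e:S}
S=\chi^+(T_{d_0})^{-1}\sum_d\chi^+(T_d)\,T_d.
\end{equation}
Here $d$ runs over the shortest representatives of $W_{a'}\backslash W_a,$ and $d_0$ is the longest of them. By \cite[Lemma 2.1]{De}, for a simple $s\in W_a$ either $ds$ is again such a representative, or $ds=s'd$ with $s'\in W_{a'}$ simple. It follows that $1\otimes S$ spans the $\chi^+$-eigenspace of $H_a$ in $\chi^+\otimes_{H_{a'}}H_a,$ so the split is well defined. The bar-involution preserves this eigenspace and the leading coefficient $1,$ so it fixes $1\otimes S.$ Thus {\em merges and splits commute with the bar-involution}.

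\subsection{Canonical bases}

\begin{definition}
{\em A window} is a $\Gamma$-stable set $Y$ of cells whose rows are intervals $Y_i=J\cap[f(i),g(i)],$ where $f(i)\leq g(i)$ are elements of $J$ which increase with $i.$ We denote by $\Lambda_Y$ the span of the $u_A$ with $A\subset Y,$ and put $\Lambda_Y(a)=\Lambda_Y\cap\Lambda(a).$
\end{definition}

Any finite set of configurations lies in a window, for instance in a wide band $|i-j|\leq N.$ Note that
\begin{equation}\label{e:CONV}
Y_i\cap Y_{i'}\subset Y_{i''}\qquad(i\leq i''\leq i').
\end{equation}
Write $\ov{u_A}=\sum_BR_{A,B}\,u_B,$ where $B$ runs over the configurations of the type of $A.$ The coefficients do not change when rows which are empty in $A$ are added to $I$ or deleted from it. For fixed $a,$ call $\{(a(x),\eta(x))\mid x\in X\}$ {\em the graph} of the word $\eta.$

\begin{lemma}\label{l:TRI}
{\em (i)} If $\xi\leq\eta$ and a window contains the graph of $\eta,$ then it contains the graph of $\xi.$\\
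{\em (ii)} We have $R_{A,B}\in\Ac$ and $R_{A,A}=1.$ If $R_{A,B}\neq0$ and $B\neq A,$ then $\eta_B<\eta_A$ and $\|B\|<\|A\|.$ In particular, $\Lambda_Y$ is stable under the bar-involution.\\
{\em (iii)} If $\eta_A$ is increasing, then $\ov{u_A}=u_A,$ and $\|A\|\leq\|B\|$ for all $B$ of the type of $A.$
\end{lemma}

\begin{proof}
Put $\|\eta\|=\sum_{x\in X/\Gamma}(a(x)-\eta(x))^2,$ so that $\|\eta_A\|=\|A\|.$ Let $t$ exchange $x<x',$ where $\eta(x)>\eta(x').$ If $Y$ contains the graph of $\eta,$ then
$$f(a(x))\leq f(a(x'))\leq\eta(x')<\eta(x)\leq g(a(x))\leq g(a(x')),$$
so $Y$ contains the graph of $t\eta.$ This proves (i). Moreover, $\|\eta\|-\|t\eta\|$ is a positive multiple of $a(x')-a(x)\geq0.$ This proves (iii).

The vector $\ov{[\eta_A]}-[\eta_A]$ is an $\Ac$-linear combination of $[\xi]$ with $\xi<\eta_A.$ By (\ref{e:ORD}), $1\otimes[\xi]$ is zero or a monomial multiple of some $u_B$ with $\eta_B\leq\xi.$ As $\eta_A$ increases on the fibres of $a,$ the first step of a chain of reflections descending from $\eta_A$ to $\eta_B$ has $a(x)<a(x').$ Hence $\|B\|<\|A\|,$ and (ii) follows.
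\end{proof}

By the argument of \cite{KL}, there are unique bar-invariant vectors
$$G^{\pm}_A=\sum_B\Delta^{\pm}_{A,B}(q)\,u_B\qquad\text{with}\qquad\Delta^{\pm}_{A,B}(q)\in\delta_{A,B}+\Ac^{\pm}.$$
They form {\em the canonical bases} of $\Lambda.$ Only configurations of the type of $A$ occur in $G_A^{\pm},$ and $G^{\pm}_A\in\Lambda_Y$ if $A\subset Y.$

The same conditions define canonical bases $\sum_yP^{\pm}_{y,w}(b)\,T_y\otimes1$ of $H\otimes_{H_b}\chi^-$ and $\sum_yP^{\pm}_{y,w}(a)\,1\otimes T_y$ of $\chi^+\otimes_{H_a}H,$ where $y,w$ are shortest coset representatives. Their coefficients are the parabolic Kazhdan-Lusztig polynomials \cite{De}, here with unequal parameters. We have $u_A=1\otimes T_{x_A}\otimes1$ for a unique $x_A$ which is shortest in its double coset. The next statement extends \cite[Theorem 3.26]{U}, with essentially the same proof.

\begin{theorem}\label{t:KL}
Let $A$ and $B$ be of type $(a,b).$\\
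{\em (i)} If $\chi^+(T_s)\notin\Ac^+$ for all simple $s\in W_a,$ then $\Delta^-_{A,B}=\sum_u\chi^+(T_u)P^-_{ux_B,x_A}(b).$\\
{\em (ii)} If $\chi^-(T_s)\notin\Ac^-$ for all simple $s\in W_b,$ then $\Delta^+_{A,B}=\sum_v\chi^-(T_v)P^+_{x_Bv,x_A}(a).$\\
{\em (iii)} If $\chi^+(T_s)\in\Ac^-$ for all simple $s\in W_a,$ and no centre is marked, then $\Delta^+_{A,B}=P^+_{\omega_ax_B,\omega_ax_A}(b),$ where $\omega_a$ is the longest element of $W_a.$\\
The sums run over those $u\in W_a$ and $v\in W_b$ for which the polynomials are defined.
\end{theorem}

\begin{proof}
For (i), the image in $\Lambda(a,b)$ of $\sum_yP^-_{y,x_A}(b)\,T_y\otimes1$ is bar-invariant. By the hypothesis it is congruent to $u_A$ modulo $\Ac^-,$ so it equals $G^-_A.$ Part (ii) is symmetric. For (iii), the split $\Lambda(a)\to V$ sends $u_B$ to $[\omega_a\eta_B]$ plus an $\Ac^+$-linear combination of the other $[u\eta_B],$ $u\in W_a.$ It therefore sends $G^+_A$ to the canonical vector with leading term $[\omega_a\eta_A],$ and we compare the coefficients of $[\omega_a\eta_B].$
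\end{proof}

\section{Operators on the wedge product}

\subsection{Moving cells between rows}

Let $n_j^{>}(A_i)$ (resp. $n_j^{<}(A_i)$) be the number of cells of $A$ in the row $i$ whose column is greater (resp. smaller) than $j.$ Let $i,i'$ be neighbouring rows in different orbits. Assume that $i$ is not central, and that $i'<i$ if $i'$ is central. For $j\in A_i\setminus A_{i'},$ let $A(j)$ be obtained from $A$ by replacing the orbit of $(i,j)$ by that of $(i',j).$ Define
$$E_{i\to i'}\,u_A=\sum_jc_j\,u_{A(j)},$$
where $j$ runs over the elements of $A_i\setminus A_{i'}$ such that $A(j)$ is a configuration, and
\begin{equation}\label{e:E}
c_j=\begin{cases}
q^{\,n_j^{<}(A_i)-n_j^{<}(A_{i'})}&\text{if $i'>i,$}\\
q^{\,n_j^{>}(A_i)-n_j^{>}(A_{i'})}&\text{if $i'<i$ is not central,}\\
Q_z^{-\delta_{j<z}}\,q^{\,n_j^{>}(A_i)-n_j^{>}(A_z)}&\text{if $i'=z$ is central.}
\end{cases}
\end{equation}
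Here $\delta_{j<z}$ is $1$ if $j<z$ and $0$ otherwise. Put $E^{(k)}=E^k/[k]!,$ where $[k]=(q^k-q^{-k})/(q-q^{-1}).$

\begin{lemma}\label{l:E}
{\em (i)} $E_{i\to i'}$ commutes with the bar-involution.\\
{\em (ii)} Let $i'$ be non-central and $D=A_i\setminus A_{i'}.$ If $k>|D|,$ then $E^{(k)}_{i\to i'}u_A=0.$ Let $k=|D|,$ and suppose either that $A_{i'}\subset A_i,$ or that $i<i'$ and every element of $A_{i'}\setminus A_i$ exceeds every element of $D.$ Then $E^{(k)}_{i\to i'}u_A=u_B,$ where $B$ is obtained by moving all of $D$ to the row $i'.$
\end{lemma}

\begin{proof}
(i) We split off the point of the fibre over $i$ which is nearest to $i',$ merge it with the fibre over $i',$ and check that the result is $E_{i\to i'}.$ Let $i'<i,$ the other case being symmetric. The elements $d$ in (\ref{e:S}) bring the letters $j\in A_i$ to the first place, with coefficient $q^{n_j^>(A_i)}.$ By (\ref{e:ORD}) the merge kills such a term unless $j\notin A_{i'}$ and $A(j)$ is a configuration. Otherwise it contributes $q^{-1}$ for each letter that $j$ has to pass. If $i'=z$ and $j<z,$ the letter $j$ passes the right half of the central fibre, crosses the centre with a factor $Q_z^{-1},$ and then passes the letters of the left half which exceed it. This gives (\ref{e:E}).

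(ii) Only elements of $D$ can move, which gives the first claim. In the second, columns outside $D$ contribute nothing to the exponents. So an order of moving the elements of $D$ contributes $q^{\pm(2m-k(k-1)/2)},$ where $m$ is its number of inversions and the sign depends only on the direction. These terms add up to $[k]!.$
\end{proof}

\subsection{Full rows}\label{ss:FULL}

We shall argue twice by induction on
$$\nu(A)=l(\eta_A)+|W_a|,$$
where $(a,b)$ is the type of $A.$ Call a row $i$ {\em thick} if $|A_i|\geq2,$ or if $i$ is central and $A_i\neq\varnothing.$ If there is no thick row, then $W_a=1$ and $\Lambda(a)=V.$

A thick row $i$ of a configuration $A$ in a window $Y$ can be {\em unfolded}. Add to $I$ the orbit of a point $i'$ slightly greater than $i,$ and extend $Y$ to a window $Y'$ by $Y'_{i'}=Y_i.$ Let $A'$ be obtained by moving the greatest element of $A_i$ to the row $i'.$ The word stays the same and $W_a$ becomes smaller, so
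\begin{equation}\label{e:UNF}
u_A=E_{i'\to i}\,u_{A'},\qquad\nu(A')<\nu(A).
\end{equation}

\begin{proposition}\label{p:FULL}
Let $Y$ be a window, $i_0$ a non-central row, and $F$ the set of cells of $Y$ lying in the rows $\Gamma i_0.$ The linear map
$$\Phi_{i_0}:u_A\mapsto u_{A\cup F}\qquad(A\subset Y\setminus F)$$
commutes with the bar-involution.
\end{proposition}

\begin{proof}
Write $\Phi=\Phi_{i_0}.$ The vectors $u$ with $\ov{\Phi(u)}=\Phi(\ov u)$ form a subspace. We show that it contains $u_A$ by induction on $\nu(A),$ for all $I,Y,i_0$ simultaneously.

Suppose first that $\eta_A$ is increasing. Let $D\neq A\cup F$ occur in $\ov{u_{A\cup F}}.$ Then $D$ lies in $Y$ and has the type of $A\cup F,$ so it contains $F.$ Hence $D\setminus F$ has the type of $A,$ and $\|D\setminus F\|<\|A\|.$ This contradicts Lemma \ref{l:TRI} (iii). So both $u_A$ and $u_{A\cup F}$ are bar-invariant.

If $A$ has a thick row, unfold it. The rows $i,i'$ are not in $\Gamma i_0,$ so $E_{i'\to i}$ commutes with $\Phi$ by (\ref{e:E}). The claim follows from (\ref{e:UNF}).

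In the remaining case $W_a=1,$ and $s\eta_A<\eta_A$ for a simple reflection $s$ exchanging $x<x'.$ Delete from $I$ the non-central rows outside $\Gamma i_0$ which are empty in $A.$ Let $M$ be the span of the $[\xi]$ with $\xi\leq\eta_A.$ For such $\xi$ we also have $s\xi\leq\eta_A,$ by the lifting property. So $M$ is stable under $C_s$ and under the bar-involution, and the graphs of $\xi$ and $s\xi$ lie in $Y.$ By (\ref{e:CONV}),
\begin{equation}\label{e:BOTH}
\xi(x),\,\xi(x')\in Y_i\qquad(a(x)\leq i\leq a(x')).
\end{equation}

We claim that $\Phi C_s=C\Phi$ on $M$ for some operator $C$ commuting with the bar-involution. Suppose that no row of $\Gamma i_0$ lies between $a(x)$ and $a(x').$ Then $x$ and $x'$ remain neighbouring one-point fibres after $F$ is inserted. The corresponding element $C_s$ of the larger Hecke algebra centralizes the parabolic subalgebra attached to the rows. So it acts on that summand of $\Lambda,$ according to (\ref{e:T}), and we take it for $C.$

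Otherwise we may assume that $i_0$ is the row preceding $i'=a(x').$ The only rows of $\Gamma i_0$ between $a(x)$ and $a(x')$ are then $i_0$ and, if $s=s_z,$ its image $\sigma_zi_0.$ Put $k=|Y_{i_0}|-1.$ By (\ref{e:BOTH}) and Lemma \ref{l:E} (ii), $E^{(k)}_{i_0\to i'}$ exchanges the contents of the rows $i_0$ and $i'$ in every $\Phi[\xi],$ and $E^{(k)}_{i'\to i_0}$ exchanges them back. After the exchange $x$ and $x'$ are neighbours. So we can take $C=E^{(k)}_{i'\to i_0}\,C_s\,E^{(k)}_{i_0\to i'}.$

The induction hypothesis applies to $u=[s\eta_A]\in M.$ Hence
$$\ov{\Phi(C_su)}=C\,\ov{\Phi(u)}=C\,\Phi(\ov u)=\Phi(\ov{C_su}),$$
and it remains to note that $u_A=C_su-q_su.$
\end{proof}

\begin{corollary}\label{c:CORNER}
Let $Y\subset Y'$ be windows such that $Y'\setminus Y$ is the orbit of one cell $c$ in a non-central row. Define $\rho:\Lambda_{Y'}\to\Lambda_Y$ by $\rho(u_D)=u_{D\setminus\Gamma c}$ if $c\in D,$ and $\rho(u_D)=0$ otherwise. Then $\rho$ commutes with the bar-involution.
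\end{corollary}

\begin{proof}
Reversing the direction of $\R$ if necessary, assume that $c=(i',j)$ is the right end of its row. Add to $I$ the orbit of a point $i$ slightly smaller than $i',$ and extend $Y'$ by placing the interval $Y_{i'}$ in the row $i.$ Deleting $\Gamma i$ from the resulting set gives $Y',$ and deleting $\Gamma i'$ gives a copy of $Y.$ So the ends of neighbouring rows increase, except possibly for the pair $i'<\tau i$ when $I$ is a single orbit of a positive translation $\tau.$ For this pair we have $j\leq\tau(\max Y_{i'}),$ because $j$ is the successor of $\max Y_{i'}$ in $J.$ Thus the resulting set is a window.

Let $D\subset Y'$ and $k=|Y'_{i'}|-|D_{i'}|.$ The set $Y_{i'}\setminus D_{i'}$ has $k$ elements if $c\in D,$ and $k-1$ elements otherwise. Lemma \ref{l:E} (ii) gives
$$E^{(k)}_{i\to i'}\,\Phi_i(u_D)=\Phi_{i'}(\rho(u_D)),$$
where $\rho(u_D)$ is placed in the copy of $Y.$ Since $k$ depends only on the type of $D$ and $\Phi_{i'}$ is injective, the claim follows from Proposition \ref{p:FULL}.
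\end{proof}

\section{An inversion formula for the classical types}

\subsection{Complementation and the bar-involution}

Define {\em the dual parameters} by the following table.
\begin{equation}\label{e:DUAL}
\begin{array}{c|c|c|c|c|c}
&z\notin I\cup J&z\in J\setminus I&z\in I\setminus J&z\in I\cap J\text{ unmarked}&z\text{ marked}\\ \hline
Q_z^{\vee}&Q_z&-q/Q_z&q/Q_z&q^2/Q_z&1/Q_z
\end{array}
\end{equation}
This operation is an involution. Let $\Lambda^{\vee}$ be the wedge product with the same rows, columns and marks and with the parameters $Q_z^{\vee}.$ Denote its matrices by $R^{\vee}$ and $\Delta^{\vee,\pm}.$ For a window $Y,$ let $Y^{\circ}$ be the largest configuration contained in $Y,$ and for a configuration $A\subset Y$ put $A^c=Y^{\circ}\setminus A.$

\begin{proposition}\label{p:SYM}
For any window $Y$ and any configurations $A,B\subset Y$ one has
$$R_{A,B}=R^{\vee}_{B^c,A^c}.$$
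\end{proposition}

\noindent We prove this in Section \ref{ss:PROOF}. It gives our main result.

\begin{theorem}[Inversion formula]\label{t:MAIN}
For any window $Y,$ any parameters, and any configurations $A,B\subset Y$ one has
$$\sum_{C\subset Y}\Delta^{\pm}_{A,C}(q)\;\Delta^{\vee,\mp}_{B^c,C^c}(q^{-1})=\delta_{A,B}.$$
\end{theorem}

\begin{proof}
Consider the finite matrices $\Delta=(\Delta^{\pm}_{A,C}),$ $D=(\Delta^{\vee,\mp}_{A^c,C^c})$ and $R=(R_{A,C}),$ indexed by the configurations in $Y.$ Bar-invariance and Proposition \ref{p:SYM} give $\ov\Delta R=\Delta$ and $\ov DR^t=D.$ Hence $\Delta\ov D^{\,t}=\ov\Delta R\ov D^{\,t}=\ov\Delta D^t.$ So the matrix $\Delta\ov D^{\,t}$ is bar-invariant. It is congruent to the identity modulo $\Ac^{\pm},$ and therefore equal to it.
\end{proof}

If $A$ has $r$ orbits and $Y^{\circ}$ has $N,$ the two factors belong to the Weyl groups attached to $r$ and to $N-r$ orbits. Parts (i) and (ii) of Theorem \ref{t:KL} apply to both factors as soon as the exponents of $Q_z$ and $Q_z^{\vee}$ are non-negative at the centres lying in $I\cup J.$ This includes equal parameters in all classical types, marks being used only where $Q_z=1.$ For other exponents Theorem \ref{t:MAIN} still holds, but the inducing characters on one side are then neither trivial nor sign characters for a positive weight function.

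\subsection{Two consequences}

Let $P^{\pm}_{y,w}$ be the ordinary Kazhdan-Lusztig polynomials of $W,$ that is, those with $W_b=1.$ Define the inverse polynomials $P^{w,y}$ by
$$\sum_y(-1)^{l(y)+l(w')}P^{w,y}\,P^+_{y,w'}=\delta_{w,w'}.$$
Take $I=J=X,$ and for $w\in W$ let $A_w=\{(wx,x)\mid x\in X\}.$ Let $Y$ be a window with $N$ orbits which contains the diagonal. By Lemma \ref{l:TRI} (i), $\Omega=\{w\mid A_w\subset Y\}$ is a finite lower set in the Bruhat order, and these sets exhaust $W.$ For $w\in\Omega$ the configurations $A_w^c$ have a common type $(a,b).$ Put $\widehat w=\omega_a\,x_{A_w^c}.$

\begin{corollary}\label{c:INV}
For $w,y\in\Omega$ one has
$$P^{w,y}=P^+_{\widehat y,\,\widehat w}(b).$$
The right-hand side is taken in the Weyl group attached to $N-r$ orbits, with the same parameters as for $W.$
\end{corollary}

\begin{proof}
No centre lies in $I\cup J,$ so $Q_z^{\vee}=Q_z,$ and $W_a,W_b$ are generated by ordinary reflections. The $A_w$ are all the configurations of type $(\mathrm{id},\mathrm{id}),$ and $u_{A_w}=T_w.$ The semi-linear automorphism $T_s\mapsto-T_s$ of $H$ shows that $\Delta^-_{A_{w'},A_y}=P^-_{y,w'}=(-1)^{l(y)+l(w')}\ov{P^+_{y,w'}}.$ Hence $P^{w,y}=\Delta^{\vee,+}_{A_w^c,A_y^c}$ by Theorem \ref{t:MAIN}. Now apply Theorem \ref{t:KL} (iii).
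\end{proof}

By Remark \ref{r:BD} this applies to each of the types $A^{(1)},B^{(1)},C^{(1)},D^{(1)},$ with any positive weight function. The second consequence is the analogue of Proposition \ref{p:FULL} for a central row.

\begin{corollary}
Let $z\in I\setminus J$ be a centre, and let $F$ be the set of cells of a window $Y$ in the rows $\Gamma z.$ For $A,B\subset Y\setminus F,$ the polynomial $\Delta^{\pm}_{A\cup F,B\cup F}$ with the parameter $Q_z$ equals $\Delta^{\pm}_{A,B}$ with the parameter $q/Q_z,$ the other parameters being unchanged.
\end{corollary}

\begin{proof}
Apply Proposition \ref{p:SYM} in $Y,$ delete the rows $\Gamma z,$ which have become empty, and apply it again in $Y\setminus F.$ The second step does not change the parameter at $z,$ and any other parameter is dualized twice. This proves the equality for $R.$ The equality for $\Delta^{\pm}$ follows, since the span of the $u_{A\cup F}$ is stable under the bar-involution.
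\end{proof}

\noindent With $Q_z=q$ at one or both orbits of centres, and Theorem \ref{t:KL} (iii), this realizes the equal parameter Kazhdan-Lusztig polynomials of types $B^{(1)}$ and $D^{(1)}$ as equal parameter parabolic polynomials of type $C^{(1)}.$

\subsection{Proof of Proposition \ref{p:SYM}}\label{ss:PROOF}

Define a semi-linear map of $\Lambda_Y$ by
$$\psi_Y(u_A)=\sum_{B\subset Y}R^{\vee}_{B^c,A^c}\,u_B.$$
It preserves types, and we must show that it is the bar-involution. For a linear map $O:\Lambda_Y\to\Lambda_{Y'}$ with $Ou_A=\sum_BO_{A,B}u_B,$ define $O^{\vee}:\Lambda^{\vee}_{Y'}\to\Lambda^{\vee}_Y$ by
$$O^{\vee}u_{B^c}=\sum_A\ov{O_{A,B}}\;u_{A^c}.$$
Comparing matrix entries, we see that
\begin{equation}\label{e:ADJ}
O\psi_Y=\psi_{Y'}O\quad\Longleftrightarrow\quad\text{$O^{\vee}$ commutes with the bar-involution.}
\end{equation}
The same holds for a map defined on a single summand $\Lambda_Y(a).$

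For a centre $z\in I,$ put $\kappa=0$ if $z\notin J,$ $\kappa=1$ if $z\in J$ is unmarked, and $\kappa=-1$ if $z$ is marked. The last three columns of (\ref{e:DUAL}) say that
\begin{equation}\label{e:KAPPA}
Q_zQ_z^{\vee}=q^{\kappa+1}.
\end{equation}
If $i$ is a non-central row with $Y_i=Y_z,$ then the column $z$ is counted $\kappa$ more times in $Y^{\circ}_i$ than in $Y_z^{\circ}.$

\begin{lemma}\label{l:PSI}
{\em (i)} Let a window $Y'$ be obtained from a window $Y$ by adding an orbit of non-central rows, or the orbit of one cell in a non-central row. Then $\psi_{Y'}$ restricts to $\psi_Y$ on $\Lambda_Y.$\\
{\em (ii)} If $Y_i=Y_{i'},$ then $E_{i\to i'}$ commutes with $\psi_Y.$
\end{lemma}

\begin{proof}
(i) Let $O$ be the inclusion. In the first case, $O^{\vee}$ is the inverse of the map $\Phi$ of Proposition \ref{p:FULL} on the summands where the new rows are full, and it is zero on the other summands. In the second case, $O^{\vee}$ is the map $\rho$ of Corollary \ref{c:CORNER}. So (\ref{e:ADJ}) applies.

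(ii) We show that $(E_{i\to i'})^{\vee}$ is the operator $E_{i\to i'}$ of $\Lambda_Y^{\vee}.$ We have $B=A(j)$ if and only if $A^c=B^c(j),$ so it is enough to compare the coefficients. If $i'$ is not central, the two exponents in (\ref{e:E}) are opposite because $Y_i=Y_{i'}.$ Let $i'=z$ be central, and put $\delta=\delta_{j<z}.$ Then
$$n_j^>(B_i)=n_j^>(A_i),\qquad n_j^>(B_z)=n_j^>(A_z)+\delta,\qquad n_j^>(Y^{\circ}_i)-n_j^>(Y^{\circ}_z)=\kappa\delta.$$
So the coefficient of $u_{A^c}$ in $E_{i\to z}u_{B^c}$ is
$$(q^{\kappa+1}/Q_z^{\vee})^{\delta}\;q^{-n_j^>(A_i)+n_j^>(A_z)},$$
which equals $\ov{c_j}$ by (\ref{e:KAPPA}).
\end{proof}

\begin{lemma}\label{l:C}
Suppose that the non-central fibres of $a$ are single points and that its central fibres are empty. Let a simple reflection $s$ exchange $x<x',$ and suppose that all rows of $Y$ from $a(x)$ to $a(x')$ coincide. Then $C_s$ preserves $\Lambda_Y(a)$ and commutes with $\psi_Y.$
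\end{lemma}

\begin{proof}
The first claim is clear from (\ref{e:T}). Put $i=a(x').$ If $s$ is ordinary, then $C_s$ is a merge followed by a split, namely $E_{a(x)\to i}E_{i\to a(x)},$ and Lemma \ref{l:PSI} (ii) applies.

Let $s=s_z.$ Take $z$ as the origin, and write $Q=Q_z,$ $Q'=Q_z^{\vee}.$ The set $U=Y_i$ is symmetric. It has $N=2h+\varepsilon$ elements, where $\varepsilon=1$ if $0\in J$ and $\varepsilon=0$ otherwise. Fix the contents of the rows outside $\Gamma i.$ For $j\in U,$ let $w_j$ be the basis vector whose row $i$ is $\{j\},$ and let $v_j\in\Lambda_Y^{\vee}$ be the complementary basis vector. By (\ref{e:T}),
\begin{equation}\label{e:CZ}
C_sw_j=w_{-j}+Q^{\sgn j}w_j\quad(j\neq0),\qquad
C_sw_0=\begin{cases}(Q+Q^{-1})w_0&\text{if $z$ is marked,}\\0&\text{otherwise.}\end{cases}
\end{equation}
If $h=0,$ then $C_s$ acts by a bar-invariant scalar. So assume $h\geq1.$

\medskip
\noindent{\em The case $z\notin I.$} In $\Lambda^{\vee},$ split off the first point of the fibre over $i,$ apply $C_{s_z},$ and merge the point back. The middle step is defined because the two points next to the centre have become one-point fibres. The composite $\theta$ commutes with the bar-involution.

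Let $j_1<\dots<j_{N-1}$ be the elements of $U\setminus\{j\},$ which is the row $i$ of $v_j.$ The letter $j_m$ is split off with coefficient $q^{N-1-m}.$ If $j_m=0,$ the term is killed by $C_{s_z}.$ Otherwise $C_{s_z}$ gives two terms. One keeps the letter, with a factor $(Q')^{\sgn j_m},$ and the merge then contributes $q^{1-m}.$ The other replaces the letter by $-j_m,$ and survives the merge only if $j_m=-j.$ Its total coefficient is then $1,$ because $U\setminus\{\pm j\}$ is symmetric. Hence
$$\theta v_j=v_{-j}+d_jv_j\quad(j\neq0),\qquad\theta v_0=d_0v_0,\qquad
d_j=\sum_{m:\,j_m\neq0}(Q')^{\sgn j_m}q^{N-2m}.$$
Put $c=\sum_{m=1}^{h-1}(q^{N-2m}/Q'+Q'q^{2m-N}).$ Then
$$d_j=c+q^{\varepsilon}/Q'\quad(j>0),\qquad d_j=c+Q'q^{-\varepsilon}\quad(j<0),\qquad d_0=c+q/Q'+Q'/q.$$
The scalars $c$ and $d_0$ are bar-invariant. On the other hand, (\ref{e:CZ}) gives $C_s^{\vee}v_j=v_{-j}+Q^{-\sgn j}v_j$ for $j\neq0,$ and $C_s^{\vee}v_0=0.$ If $\varepsilon=0,$ then $Q'=Q,$ so $C_s^{\vee}=\theta-c.$ If $\varepsilon=1,$ then $Q'=-q/Q,$ so $C_s^{\vee}=\theta-d_0.$ In both cases (\ref{e:ADJ}) applies.

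\medskip
\noindent{\em The case $z\in I.$} Now $C_s=O\,E_{i\to z},$ where $O$ is the split. Let $w'_j$ be the basis vector whose row $z$ is $\{\pm j\}$ and whose row $i$ is empty, and let $v'_j$ be the complementary vector. Here $j>0,$ or $j=0$ and $z$ is marked. We have $Ow'_j=w_{-j}+Qw_j$ for $j>0,$ and $Ow'_0=(Q+Q^{-1})w_0.$ Thus
\begin{equation}\label{e:OV}
O^{\vee}v_j=\begin{cases}v'_{-j}&\text{if }j<0,\\ Q^{-1}v'_j&\text{if }j>0,\\
(Q+Q^{-1})v'_0&\text{if $j=0$ and $z$ is marked,}\\ 0&\text{if $j=0$ and $z$ is unmarked.}\end{cases}
\end{equation}
By Lemma \ref{l:PSI} (ii) and (\ref{e:ADJ}), it suffices to identify $O^{\vee}$ with the following operator of $\Lambda^{\vee}$: split off the last point of the central fibre, and merge it with the fibre over $i.$

The central row of $v_j$ is full. Its fibre has $2k$ points, where $k=h+1$ if $z$ is marked and $k=h$ otherwise. Number them from left to right. The element $d$ of (\ref{e:S}) which carries the $m$th letter to the last place has length $2k-m,$ and it involves $s_z$ if and only if $m\leq k.$ So its coefficient in $S$ is $q^{m-1}$ for $m\leq k,$ and $Q'q^{m-2}$ for $m>k.$ Only the letter $j$ survives the merge, which contributes $q^{-p},$ where $p$ is the number of elements of $U$ smaller than $j.$

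If $j<0,$ then $m-1=p,$ and the total coefficient is $1.$ If $j>0,$ then $m-1=p-\kappa,$ and it is $Q'q^{-\kappa-1}=Q^{-1}.$ If $j=0$ and $z$ is unmarked, the letter does not occur in the central fibre. If $j=0$ and $z$ is marked, it occurs for $m=k$ and for $m=k+1,$ and $p=k-1.$ In the first of these terms $T_{s_z}$ acts by $1/Q',$ so the total is $1/Q'+Q'=Q+Q^{-1}.$ This agrees with (\ref{e:OV}).
\end{proof}

We can now prove that $\psi_Y(u_A)=\ov{u_A},$ by induction on $\nu(A),$ for all $I$ and all windows $Y\supset A$ simultaneously.

Let $\eta_A$ be increasing. If $R^{\vee}_{B^c,A^c}\neq0$ with $B\neq A,$ then $B$ has the type of $A,$ and $\|A^c\|<\|B^c\|,$ that is, $\|B\|<\|A\|.$ This contradicts Lemma \ref{l:TRI} (iii). So $\psi_Y(u_A)=u_A=\ov{u_A}.$

If $A$ has a thick row, unfold it. By Lemma \ref{l:PSI}, (\ref{e:UNF}) and Lemma \ref{l:E} (i),
$$\psi_Y(u_A)=\psi_{Y'}(E_{i'\to i}u_{A'})=E_{i'\to i}\,\ov{u_{A'}}=\ov{u_A}.$$

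In the remaining case $W_a=1,$ and $s\eta_A<\eta_A$ for a simple $s$ exchanging $x<x'.$ By Lemma \ref{l:PSI} (i) we may delete the non-central rows which are empty in $A.$ Let $i=a(x'),$ and let $i_1$ be the preceding row; it is either $a(x)$ or a central row. As in (\ref{e:BOTH}), $\eta_A(x')\in Y_{i_1}.$ Lengthen the row $i$ of $Y$ to the left until $f(i)=f(i_1),$ and then shorten it on the right until $g(i)=g(i_1),$ changing one orbit of cells at a time. (If $i_1$ is the mirror image of $i,$ the second step is void.) All sets obtained on the way are windows containing $A,$ so $\psi_Y(u_A)$ does not change, by Lemma \ref{l:PSI} (i).

The last window satisfies the hypothesis of Lemma \ref{l:C}. By induction, $\psi_Y$ agrees with the bar-involution on $u=[s\eta_A].$ Hence they agree on $C_su,$ and on $u_A=C_su-q_su.$ This completes the proof. \qed

\section{Examples}

\begin{example}\label{ex:A}
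We recover \cite[Theorem 5.15]{U}. Let $\Gamma=\Z,$ $I=\frac1n\Z$ and $J=\frac1l\Z.$ To an integer $k=c+n(d-1)-nl\mu,$ where $1\leq c\leq n$ and $1\leq d\leq l,$ attach the orbit of the cell $(c/n,\,\mu-d/l).$ By \cite[Proposition 3.20]{U}, an ordered wedge $u_{k_1}\wedge\dots\wedge u_{k_r}$ is the vector $1\otimes T_w\otimes1,$ where $w$ is shortest in its double coset. So it is our $u_A$ for the corresponding configuration, and the bar-involutions agree.

The integers $-nlM<k\leq nlM$ form a window. The substitution $k\mapsto1-k$ preserves this window and reverses the orders of the rows and of the columns, so it preserves $\Delta^{\pm}.$ Combined with complementation, it takes the set $\{\lambda_t+s-t+1\}$ attached to a partition $\lambda$ of charge $s$ to the set attached to $\lambda'$ and $-s.$ For large $M$ the matrices of a weight space of the Fock space are those of the truncated wedges \cite[Section 4.4]{U}. In the notation of that paper, Theorem \ref{t:MAIN} thus becomes
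$$\sum_{\boldsymbol\nu_l}\Delta^-_{\boldsymbol\lambda_l',\boldsymbol\nu_l'}(\boldsymbol s_l'|q^{-1})\,\Delta^+_{\boldsymbol\mu_l,\boldsymbol\nu_l}(\boldsymbol s_l|q)=\delta_{\boldsymbol\lambda_l,\boldsymbol\mu_l}.$$
\end{example}

\begin{example}\label{ex:C}
Let $\Gamma$ be generated by $x\mapsto-x$ and $x\mapsto x+n.$ Take $I=\Z,$ $J=n\Z,$ and no marks. This is the case of level $1,$ in which $W_b$ is the finite Weyl group. Identifying $m>0$ with the orbit of $(m,0),$ we view configurations as finite sets of positive integers. For $2(r+k)\geq n$ the band $|i-j|\leq r+k$ is a window, with $Y^{\circ}=\{1,\dots,r+k\}.$ A partition $\lambda\subset(k^r)$ gives the set $\{\lambda_t+r-t+1\mid1\leq t\leq r\},$ whose complement corresponds to
$$\lambda^{\dagger}=(r-\lambda'_k,\dots,r-\lambda'_1)\subset(r^k).$$
Therefore
$$\sum_{\nu\subset(k^r)}\Delta^+_{\lambda,\nu}(q)\,\Delta^{\vee,-}_{\mu^{\dagger},\nu^{\dagger}}(q^{-1})=\delta_{\lambda,\mu}.$$
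Take $Q_0=q,$ which is self-dual. For odd $n$ and $Q_{n/2}=1,$ the formula relates $B_r^{(1)}$ with $B_k^{(1)}.$ It is the Kazhdan-Lusztig counterpart of the duality between $Sp_{2r}$ and $Sp_{2k}$ in \cite{AR}. For even $n$ and $Q_{n/2}=q$ we have $Q_{n/2}^{\vee}=1,$ and the formula relates $C_r^{(1)}$ with $B_k^{(1)}.$
\end{example}

\begin{example}
In Example \ref{ex:C} take $n=3,$ $r=1,$ $k=3,$ with arbitrary $Q=Q_0$ and $P=Q_{3/2}.$ A direct computation with (\ref{e:T}) gives
\begin{align*}
\ov{u_{\{2\}}}&=u_{\{2\}}+(P-P^{-1})\,u_{\{1\}},\\
\ov{u_{\{4\}}}&=u_{\{4\}}+(Q-Q^{-1})\,u_{\{2\}}-Q^{-1}(P-P^{-1})\,u_{\{1\}}.
\end{align*}
In rank $3,$ with parameters $Q'$ and $P,$ formulas (\ref{e:T}) and (\ref{e:ORD}) give
\begin{align*}
\ov{u_{\{1,3,4\}}}&=u_{\{1,3,4\}}+(q^2/Q'-Q'/q^2)\,u_{\{1,2,3\}},\\
\ov{u_{\{2,3,4\}}}&=u_{\{2,3,4\}}+(P-P^{-1})\,u_{\{1,3,4\}}-q^{-2}Q'(P-P^{-1})\,u_{\{1,2,3\}}.
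\end{align*}
For $P\neq\pm1,$ complementation transposes one matrix into the other precisely when $Q'=q^2/Q.$ So the change of parameters in (\ref{e:DUAL}) cannot be omitted.
\end{example}

\end{document}
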